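\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Ac}{\operatorname{A}^\circ}
\newcommand{\ov}{\overline}
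\newcommand{\subn}{\mathrel{\unlhd\!\unlhd}}
\renewcommand{\phi}{\varphi}

\title{Products of normal subsystems with saturated subsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A normal subgroup of a finite group can be multiplied with any subgroup. We study how far this carries over to a saturated fusion system $\F$ with a normal subsystem $\E$ over $T$. If $\D$ is any saturated subsystem over a subgroup $R$ containing $T$, we construct a saturated product $\E\D$. It is the smallest saturated subsystem which contains $\D$ and in which $\E$ is normal. A product over $TR$ is then shown to exist whenever $\D$ is subnormal in some saturated subsystem over a subgroup containing $T$. This extends a theorem of Henke on subnormal subsystems of $N_\F(T)$. Products with arbitrary saturated subsystems do not exist: there are counterexamples for all primes $p$, and for odd $p$ even with $|T:T\cap R|=p$.
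\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F$ is a saturated fusion system over a finite $p$-group $S$, and $\E$ is a normal subsystem of $\F$ over $T$. In analogy with groups, one would like to multiply $\E$ with any saturated subsystem $\D$ of $\F$. This problem is pointed out in the introduction of \cite{Hen13}. The difficulty lies in proving saturation.

\smallskip

Several cases are known. Aschbacher \cite[Chapter~8]{Asc11} constructed the product $\E R$ with a subgroup $R\leq S$, and Henke \cite{Hen13} described it explicitly. Using localities, Chermak and Henke \cite[Theorem~C]{CH} treated the case that $\D$ is normal in $\F$. The starting point of the present paper is the main theorem of \cite{Hen21}, which provides a product if $\D$ is subnormal in $N_\F(T)$. Later, Henke \cite{Hen22} constructed joins of subnormal subsystems of $\F$, and Grazian and Henke \cite{GH} constructed products of $\E$ with subgroups of a model for $N_\F(T^*)$, where $F^*(\F)$ is a subsystem over $T^*$. Related constructions of saturated subsystems are due to Oliver \cite{Oli23}. Park, Ragnarsson and Stancu \cite{PRS} studied factorizations of a given saturated system. In the products just listed, the second factor is subnormal in $\F$ or in $N_\F(T)$, or it comes from a finite group.

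\smallskip

Let us say what we mean by a product. Write $\ov{P}:=PT/T$ for $P\leq S$. As $T$ is strongly closed, a morphism $\phi\colon P\to Q$ in $\F$ induces a map $\ov{\phi}\colon\ov{P}\to\ov{Q}$. The \emph{image} $\ov{\D}$ of a subsystem $\D$ over $R$ is the fusion system over $\ov{R}$ generated by the maps $\ov{\phi}$ with $\phi$ in $\D$. If $\D$ is saturated, then a \emph{product of $\E$ and $\D$} is a saturated subsystem $\G$ of $\F$ over $TR$ such that
\[\E\unlhd\G,\qquad \D\subseteq\G\qquad\mbox{and}\qquad\ov{\G}=\ov{\D}.\]
The last condition is the analogue of the second isomorphism theorem. Our first result needs no subnormality assumption.

\begin{Th}\label{T:Product}
Let $\D$ be a saturated subsystem of $\F$ over a subgroup $R$ with $T\leq R$. Set $\E\D:=(\E\D)_\F:=\langle\E R,\D\rangle$. Then the following hold:
\begin{itemize}
\item[(a)] $\E\D$ is saturated and a product of $\E$ and $\D$.
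\item[(b)] $\E\D$ is contained in every saturated subsystem $\G$ of $\F$ with $\E\unlhd\G$ and $\D\subseteq\G$.
\item[(c)] $N_{\E\D}(T)=(N_\E(T)N_\D(T))_{N_\F(T)}$.
\item[(d)] If $\C$ is a normal subsystem of $\D$ over a subgroup containing $T$, then $\E\C\unlhd\E\D$.
\end{itemize}
\end{Th}

As a consequence, all saturated subsystems in which $\E$ is normal can be read off from $N_\F(T)$.

\begin{Cor}\label{C:Correspondence}
The map $\G\mapsto N_\G(T)$ is a bijection from the set of saturated subsystems of $\F$ in which $\E$ is normal to the set of saturated subsystems of $N_\F(T)$ in which $N_\E(T)$ is normal. Its inverse is $\D\mapsto\E\D$. Both maps preserve inclusion, normality and subnormality.
\end{Cor}

Next we drop the assumption $T\leq R$.

\begin{Th}\label{T:General}
Let $\D$ be a saturated subsystem of $\F$ over an arbitrary subgroup $R\leq S$.
\begin{itemize}
\item[(a)] A product of $\E$ and $\D$ exists if and only if $\D$ is contained in a saturated subsystem $\mH$ of $\F$ over $TR$ with $\ov{\mH}=\ov{\D}$. In particular, existence depends on $\E$ only through $T$.
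\item[(b)] Suppose $\D=\D_0\unlhd\D_1\unlhd\cdots\unlhd\D_n=\mH$, where $\mH$ is any saturated subsystem of $\F$ over a subgroup containing $T$. Then there is a series
\[\G_0\unlhd\G_1\unlhd\cdots\unlhd\G_n=\E\mH\]
in which $\G_i$ is a product of $\E$ and $\D_i$ for each $i$.
\item[(c)] If $R\unlhd\D$, then a product of $\E$ and $\D$ exists.
\end{itemize}
\end{Th}

The situation of \cite{Hen21} is the case $\mH=N_\F(T)$ of (b), where $\E\mH=\F$. In Corollary~\ref{C:Henke} we identify the subsystem constructed there, and show that its minimality property holds among all saturated subsystems rather than only among the subnormal ones.

\smallskip

It is natural to ask whether products always exist. They do not, even for saturated subsystems of $N_\F(T)$.

\begin{Th}\label{T:Example}
Set $q:=p$ if $p$ is odd, and $q:=4$ if $p=2$. One can choose $\F$, $\E$ and a saturated subsystem $\D$ of $N_\F(T)$ over $R$ such that
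\[|T:T\cap R|=|R:O_p(\D)|=q\]
and no saturated subsystem of $\F$ over $TR$ contains $\D$.
\end{Th}

So for odd $p$, the hypotheses of Theorem~\ref{T:Product} and Theorem~\ref{T:General}(c) cannot be relaxed even by index $p$. We do not know whether there is such an example with $q=2$. If $T\not\leq R$, it can also happen that products exist but none of them is smallest (Remark~\ref{R:NoSmallest}).

\smallskip

The proofs of these four results do not use localities. Apart from standard facts, they rely only on the theorem of Aschbacher and Henke on $\E R$. We work with a class of morphisms, called $\E$-maps, which play the role of conjugation by the elements of a normal subgroup. A similar point of view underlies the $T$-subsystems of Stancu and Symonds \cite{SS}. Our factorization of morphisms in Proposition~\ref{P:Frattini} is modelled on the Frattini and Splitting Lemmas for localities \cite[Corollary~3.11, Lemma~3.12]{Che}. The use of Sylow's theorem in Proposition~\ref{P:Saturated} resembles \cite[Section~5]{Hen13}, and the proof of Theorem~\ref{T:General}(b) adapts a classical argument of Wielandt.

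\section{Maps induced by a normal subsystem}

\subsection{Basic background}

Our terminology is that of \cite[Part~I]{AKO}, but maps are written on the right. We identify a morphism with the induced isomorphism onto its image. If an injective homomorphism $\alpha$ is defined on the domain $P$ and on the image of $\phi$, we set $\phi^\alpha:=(\alpha|_P)^{-1}\phi\alpha$.

\smallskip

A fusion system is saturated if every conjugacy class of subgroups has a fully automized and receptive member. In that case every fully normalized subgroup $P$ has these two properties, every conjugate $Q$ of $P$ is mapped onto $P$ by a morphism defined on the normalizer of $Q$, and the normalizer subsystem of $P$ is saturated \cite[I.2.5, I.2.6, I.5.5]{AKO}. We also use Alperin's fusion theorem \cite[I.3.6]{AKO}. Moreover, if $U$ is normal in a $p$-group $P$, then the automorphisms of $P$ centralizing $U$ and $P/U$ form a $p$-group \cite[A.2]{AKO}.

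\smallskip

The statement $\E\unlhd\F$ means that $\E$ is saturated, $T$ is strongly closed in $\F$, and the following conditions hold \cite[I.6.1]{AKO}:
\begin{itemize}
\item[(N1)] $\E^\alpha=\E$ for all $\alpha\in\Aut_\F(T)$.
\item[(N2)] Every $\F$-morphism between subgroups of $T$ is the composite of a morphism in $\E$ and a restriction of an element of $\Aut_\F(T)$. (By (N1), the order of the factors is irrelevant.)
\item[(N3)] Every $\alpha\in\Aut_\E(T)$ extends to some $\hat{\alpha}\in\Aut_\F(TC_S(T))$ with $[C_S(T),\hat{\alpha}]\leq Z(T)$.
\end{itemize}
By (N1) and (N2), we have $\Aut_\E(U)\unlhd\Aut_\F(U)$ for all $U\leq T$.

\smallskip

For $P\leq S$, let $\Ac(P)=\Ac_{\F,\E}(P)$ be the group generated by the $p'$-elements $\phi\in\Aut_\F(P)$ with $[P,\phi]\leq P\cap T$ and $\phi|_{P\cap T}\in\Aut_\E(P\cap T)$. For $T\leq R\leq S$, let $\E R=(\E R)_\F$ be the fusion system over $R$ generated by the groups $\Ac(P)$ with $P\leq R$ and $P\cap T\in\E^c$.

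\begin{theorem}[{\cite[Theorem~5]{Asc11}, \cite[Theorem~1]{Hen13}}]\label{T:ER}
Let $T\leq R\leq S$. Then $\E R$ is saturated, and it is the unique saturated subsystem $\G$ of $\F$ over $R$ with $O^p(\G)=O^p(\E)$.
\end{theorem}

The next lemma is a standard consequence of Alperin's fusion theorem.

\begin{lemma}\label{L:Generation}
Let $\D$ be a saturated fusion system over $R$, and let $T_0$ be strongly closed in $\D$. For $P\leq R$, let $M(P)$ be the normal closure of $\Aut_{T_0}(P)$ in $\Aut_\D(P)$. Then $M(P)$ centralizes $P/(P\cap T_0)$. Every morphism in $\D$ is a composite of restrictions of $\D$-morphisms defined on overgroups of $T_0$ and of elements of the groups $O^p(M(P))$ with $P\in\D^{cr}$.
\end{lemma}

\begin{proof}
The first claim holds as $[P,N_{T_0}(P)]\leq P\cap T_0$ and $P\cap T_0$ is $\Aut_\D(P)$-invariant. For the second, let $\phi$ be a morphism with domain $P$, and use induction on $|R:P|$. By Alperin's fusion theorem, we may assume that $P\in\D^{cr}$ is fully normalized and $\phi\in\Aut_\D(P)$. We may also assume $T_0\not\leq P$, so that $P<PN_{T_0}(P)$.

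The group $M_0:=M(P)\cap\Aut_R(P)$ is a Sylow $p$-subgroup of $M(P)$ containing $\Aut_{T_0}(P)$. By the Frattini argument, $\phi=\chi\phi_1$, where $\chi\in O^p(M(P))$ and $\phi_1$ normalizes $M_0$. Then $\phi_1$ extends to $PN_{T_0}(P)$, and induction applies.
\end{proof}

\begin{cor}\label{C:Inherit}
If $Q\unlhd\F$ and $\D$ is a saturated subsystem of $\F$ over a subgroup containing $Q$, then $Q\unlhd\D$.
\end{cor}

\begin{proof}
We have $\Aut_Q(P)\unlhd\Aut_\F(P)$ for every $P\leq S$. So if Lemma~\ref{L:Generation} is applied with $T_0=Q$, all the groups $O^p(M(P))$ are trivial.
\end{proof}

\subsection{$\E$-maps}

\begin{definition}
An \emph{$\E$-map} (in $\F$) is an isomorphism between subgroups of $S$ which is a composite of restrictions of conjugation maps $c_t$ with $t\in T$ and of elements of the groups $\Ac(U)$ with $U\leq S$ and $U\cap T\in\E^c$. For $P\leq S$, we write $[P]$ for the set of images of $P$ under $\E$-maps.
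\end{definition}

Inverses, composites and restrictions of $\E$-maps are $\E$-maps. An $\E$-map $\psi$ satisfies $x\psi\in xT$ for all $x$ in its domain. In particular, $QT=PT$ for all $Q\in[P]$. If $\C\unlhd\mH$ is another normal pair of saturated fusion systems, we speak similarly of $\C$-maps in $\mH$, and our results apply to that pair as well.

\begin{lemma}\label{L:Maps}
Let $T\leq X\leq S$.
\begin{itemize}
\item[(a)] Let $\psi$ be an $\E$-map whose domain is contained in $X$. Then $\psi$ is a morphism in $\E X$, and $\psi^\alpha$ is an $\E$-map for every $\alpha\in\Hom_\F(X,S)$.
\item[(b)] The $\E$-maps between subgroups of $T$ are precisely the morphisms in $\E$.
\item[(c)] Every morphism in $\E X$ has the form $c_x\psi$, where $x\in X$ and $\psi$ is an $\E$-map. Every automorphism in $\E X$ of order prime to $p$ is an $\E$-map.
\item[(d)] The $\E$-maps with domain $X$ form the group $\Aut_T(X)\Ac(X)$.
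\item[(e)] If $X\leq Y\leq S$, then every $\E$-map with domain $X$ extends to an $\E$-map $\hat{\psi}\in\Aut_{\E Y}(XC_Y(X))$, and $[C_Y(X),\hat{\psi}]\leq Z(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} Let $U\leq S$. As $[U,\Ac(U)]\leq U\cap T$, the group $\Ac(U)$ normalizes $U\cap X$, and it restricts into $\Ac(U\cap X)$. Also $(U\cap X)\cap T=U\cap T$. Hence $\psi$ can be written using only maps $c_t$ and groups $\Ac(U)$ with $U\leq X$ and $U\cap T\in\E^c$. In particular $\psi$ lies in $\E X$. For such $U$, (N1) gives $U\alpha\cap T\in\E^c$ and $\Ac(U)^\alpha=\Ac(U\alpha)$. Since $c_t^\alpha=c_{t\alpha}$, the second claim follows.

\smallskip

\textbf{(b)} For $U\leq T$ we have $\Ac(U)=O^p(\Aut_\E(U))$. If $U$ is fully $\E$-normalized, then $\Aut_\E(U)=\Ac(U)\Aut_T(U)$. So (b) follows from (a) and Alperin's fusion theorem.

\smallskip

\textbf{(c)} The first claim follows from (a), as $\psi c_x=c_x\psi^{c_x}$. By the same rule, if $\phi=c_x\psi$ is an automorphism, then $\phi^k=c_{x^k}\psi_k$ for some $\E$-map $\psi_k$. Thus $\phi^{|X|}$ is an $\E$-map. If $\phi$ is a $p'$-element, it is a power of $\phi^{|X|}$.

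\smallskip

\textbf{(d)} An $\E$-map with domain $X$ has image $X$. By the proof of (a), it lies in the group generated by $\Aut_T(X)$ and $\Ac(X)\unlhd\Aut_\F(X)$. The converse holds as $T\in\E^c$.

\smallskip

\textbf{(e)} Set $Y_0:=XC_Y(X)$. By (d), it suffices to extend $\E$-maps $\psi$ of order prime to $p$. As $X\unlhd Y_0$, the subgroup $X$ is receptive in the saturated system $\E Y_0$. So $\psi$ extends to an element of $\Aut_{\E Y_0}(Y_0)$. Its $p'$-part still extends $\psi$, and is an $\E$-map by (c). Finally, any $\E$-map $\hat{\psi}$ on $Y_0$ normalizes $X$, so $[C_Y(X),\hat{\psi}]\leq C_Y(X)\cap T\leq Z(X)$.
\end{proof}

\subsection{A Frattini argument}

The following fact is known (cf.\ \cite[7.18]{Asc11}).

\begin{lemma}\label{L:Centric}
If $P\in\F^{cr}$, then $P\cap T\in\E^c$.
\end{lemma}

\begin{proof}
Set $U:=P\cap T$. We show that $C_T(U')\leq U'$ for all $U'\in U^\F$. As $P\leq N_S(U)$, we may replace $P$ by a conjugate and assume that $U$ is fully $\F$-normalized. Set $C:=C_T(U)$. Then $\Aut_C(P)$ centralizes $U$ and $P/U$, so $\Aut_C(P)\leq O_p(\Aut_\F(P))=\Inn(P)$. Hence $N_C(P)\leq PC_S(P)=P$. As $P$ normalizes $C$, this implies $C\leq P\cap T=U$. Every $U'\in U^\F$ is mapped onto $U$ by a morphism defined on $N_S(U')$, and this morphism sends $C_T(U')$ into $C\leq U$.
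\end{proof}

For a saturated subsystem $\D$ over $R\geq T$, we write $\E\D:=\langle\E R,\D\rangle$ from now on.

\begin{prop}\label{P:Frattini}
Let $\D$ be a saturated subsystem of $\F$ over $R\geq T$.
\begin{itemize}
\item[(a)] For $P\leq R$, the elements of $\Hom_{\E\D}(P,R)$ are precisely the maps $(\alpha|_P)\psi$, where $\alpha\in\Hom_\D(PT,R)$ and $\psi$ is an $\E$-map. In particular, $\E\D=\E N_\D(T)$ and $\F=\E N_\F(T)$.
\item[(b)] If $\psi$ is an $\E$-map and $\phi$ is an $\F$-morphism defined on the domain and the image of $\psi$, then $\psi^\phi$ is an $\E$-map.
\end{itemize}
\end{prop}

\begin{proof}
The maps in (a) lie in $\E\D$ by Lemma~\ref{L:Maps}(a). They are closed under restriction. They are also closed under composition: if $\beta$ is defined on $(P\alpha\psi)T=(PT)\alpha$, then
\[(\alpha|_P)\psi\beta=(\alpha\beta)|_P\,\psi^\beta,\]
and $\psi^\beta$ is an $\E$-map by Lemma~\ref{L:Maps}(a). They include the morphisms in $\E R$ by Lemma~\ref{L:Maps}(c). So by Lemma~\ref{L:Generation} with $T_0=T$, part (a) follows once we know that $O^p(M(P))$ consists of $\E$-maps for all $P\in\D^{cr}$.

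Suppose first that $\D=\F$. The group $M(P)$ centralizes $P/(P\cap T)$. It restricts into $\Aut_\E(P\cap T)$, as this is a normal subgroup of $\Aut_\F(P\cap T)$ containing $\Aut_T(P\cap T)$. Hence $O^p(M(P))\leq\Ac(P)$, and Lemma~\ref{L:Centric} yields (a) for $\D=\F$.

In (b), we may therefore write $\phi$ as a restriction of a morphism $\alpha$ defined on an overgroup of $T$, followed by an $\E$-map $\chi$. Then $\psi^\phi=(\psi^\alpha)^\chi$ is an $\E$-map by Lemma~\ref{L:Maps}(a). This proves (b).

For arbitrary $\D$, the group $M(P)$ is generated by conjugates of the $\E$-maps in $\Aut_T(P)$. So it consists of $\E$-maps by (b), and (a) follows.
\end{proof}

\section{The proofs of Theorem~\ref{T:Product} and Corollary~\ref{C:Correspondence}}

\subsection{Saturation}

In this subsection, $\D$ is a saturated subsystem of $\F$ over $R\geq T$. If $T\leq X\leq R$, then $\Aut_\D(X)$ permutes the classes $[P]$ with $PT=X$ by Lemma~\ref{L:Maps}(a).

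\begin{lemma}\label{L:Theta}
Let $P\leq R$ and $X:=PT$. Let $A$ be the group of $\E$-maps $P\to P$, and let $B$ be the stabilizer of $[P]$ in $\Aut_\D(X)$. Then $A\unlhd\Aut_{\E\D}(P)$, and there is an epimorphism
\[\theta\colon B\to\Aut_{\E\D}(P)/A,\qquad\beta\mapsto(\beta|_P)\psi A,\]
where $\psi\colon P\beta\to P$ is any $\E$-map. Moreover, if $\chi\colon Q\to P$ is an $\E$-map, the following hold:
\begin{itemize}
\item[(a)] If $\beta\in\Aut_\D(X)$ normalizes $Q$, then $\beta\in B$ and $\beta\theta=(\beta|_Q)^\chi A$.
\item[(b)] If $\kappa\in\ker(\theta)$, then $\kappa|_Q$ is an $\E$-map.
\end{itemize}
\end{lemma}

\begin{proof}
The subgroup $A$ is normal by Proposition~\ref{P:Frattini}(b), and the coset $\beta\theta$ does not depend on $\psi$. The identity
\[(\beta|_P)\psi(\beta'|_P)\psi'=(\beta\beta')|_P\,\psi^{\beta'}\psi'\]
shows that $\theta$ is a homomorphism. It is surjective by Proposition~\ref{P:Frattini}(a).

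In (a), $\beta$ stabilizes $[Q]=[P]$, and $(\beta|_Q)^\chi=(\beta|_P)(\chi^\beta)^{-1}\chi$. In (b), $\kappa|_P$ is an $\E$-map by the definition of $\theta$, and $\kappa|_Q=\chi(\kappa|_P)(\chi^\kappa)^{-1}$.
\end{proof}

\begin{prop}\label{P:Saturated}
The fusion system $\G:=\E\D$ is saturated.
\end{prop}

\begin{proof}
Let $P\leq R$. We will replace $P$ by a $\G$-conjugate which is fully automized and receptive. The notation of Lemma~\ref{L:Theta} is used throughout.

\smallskip

\emph{Step 1: The choice of $P$.} We may assume that $X=PT$ is fully $\D$-normalized, so that $\Aut_R(X)\in\Syl_p(\Aut_\D(X))$. Replacing $P$ by a conjugate under $\Aut_\D(X)$, we may assume $B\cap\Aut_R(X)\in\Syl_p(B)$. Set
\[Y:=\{y\in N_R(X)\colon c_y|_X\in B\}.\]
Then $TN_R(Q)\leq Y$ for all $Q\in[P]$. In particular $X\leq Y$, and
\begin{equation}\label{E:SylowB}
\Aut_Y(X)\in\Syl_p(B).
\end{equation}
By Lemma~\ref{L:Maps}(a),(c), the $\E Y$-conjugates of $P$ are exactly the members of $[P]$. Replacing $P$ by one of them changes none of $X$, $B$ and $Y$. So we may assume that $P$ is fully $\E Y$-normalized. By Theorem~\ref{T:ER}, $P$ is then fully automized and receptive in $\E Y\subseteq\G$. Note that $\Aut_R(P)=\Aut_Y(P)$.

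\smallskip

\emph{Step 2: $P$ is fully automized in $\G$.} By Lemma~\ref{L:Maps}(a),(c),
\begin{equation}\label{E:ImageY}
\Aut_Y(X)\theta=\Aut_{\E Y}(P)/A.
\end{equation}
As $\theta$ is surjective, \eqref{E:SylowB} shows that $\Aut_{\E Y}(P)$ has index prime to $p$ in $\Aut_\G(P)$. Hence $\Aut_R(P)=\Aut_Y(P)\in\Syl_p(\Aut_\G(P))$.

\smallskip

\emph{Step 3: $P$ is receptive in $\G$.} Let $\phi\colon Q\to P$ be an isomorphism in $\G$, and set
\[N:=N_\phi=\{g\in N_R(Q)\colon(c_g|_Q)^\phi\in\Aut_R(P)\}.\]
By Proposition~\ref{P:Frattini}(a), $\phi=(\alpha|_Q)\psi$ for an isomorphism $\alpha\colon QT\to X$ in $\D$ and an $\E$-map $\psi\colon Q\alpha\to P$. For $g\in N$, the automorphism $\beta_g:=(c_g|_{QT})^\alpha$ of $X$ normalizes $Q\alpha$. So by Lemma~\ref{L:Theta}(a) and \eqref{E:ImageY}, we have $\beta_g\in B$ and
\[\beta_g\theta=(c_g|_Q)^\phi A\in\Aut_Y(X)\theta.\]
Thus $\{\beta_g\colon g\in N\}$ is a $p$-subgroup of $\ker(\theta)\Aut_Y(X)$. By \eqref{E:SylowB} and Sylow's theorem, there is $\kappa\in\ker(\theta)$ with $\beta_g^\kappa\in\Aut_Y(X)$ for all $g\in N$.

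As $X$ is receptive in $\D$, the map $\alpha\kappa$ extends to some $\hat{\alpha}\in\Hom_\D(NT,R)$. For $g\in N$, the element $g\hat{\alpha}$ induces $\beta_g^\kappa\in B$ on $X$. Hence $N\hat{\alpha}\leq Y$. By Lemma~\ref{L:Theta}(b),
\[\psi':=(\kappa|_{Q\alpha})^{-1}\psi\colon Q\hat{\alpha}\to P\]
is an $\E$-map, and so a morphism in $\E Y$. We have $\phi=(\hat{\alpha}|_Q)\psi'$, and therefore
\[(c_{g\hat{\alpha}}|_{Q\hat{\alpha}})^{\psi'}=(c_g|_Q)^\phi\in\Aut_Y(P)\quad\mbox{for all }g\in N.\]
As $P$ is receptive in $\E Y$, the map $\psi'$ extends to some $\hat{\psi}\in\Hom_{\E Y}(N\hat{\alpha},Y)$. Now $(\hat{\alpha}|_N)\hat{\psi}$ is a morphism in $\G$ which extends $\phi$ to $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Product}(a),(b)]
\textbf{(a)} The system $\E\D$ is saturated by Proposition~\ref{P:Saturated}, and it contains $\E$ by Lemma~\ref{L:Maps}(a),(b). Strong closure of $T$ and (N1) are inherited from $\F$. Condition (N2) follows from Proposition~\ref{P:Frattini}(a) and Lemma~\ref{L:Maps}(b). Condition (N3) follows from Lemma~\ref{L:Maps}(b),(e) with $(X,Y)=(T,R)$. Hence $\E\unlhd\E\D$. As $\E$-maps induce the identity modulo $T$, we have $\ov{\E\D}=\ov{\D}$.

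\smallskip

\textbf{(b)} Apply Theorem~\ref{T:ER} first in $\G$ and then in $\F$. This gives $(\E R)_\G=(\E R)_\F$, and so $\E\D\subseteq\G$.
\end{proof}

Taking $\D=\F_R(R)$, we see in particular that $\E\unlhd\E R$.

\subsection{Normal subsystems of products}

\begin{prop}\label{P:Normal}
Let $\mH$ be a saturated subsystem of $\F$ over $H\geq T$, and let $\C$ be a normal subsystem of $\mH$ over $C$. Set $X:=TC$ and $\B:=(\C X)_\mH$. Then $\E\B\unlhd\E\mH$.
\end{prop}

\begin{proof}
Both systems are saturated, and $\E\B\subseteq\E\mH$. We form $\E$-maps in $\F$ and $\C$-maps in $\mH$. By Lemma~\ref{L:Maps}(a),(c), the morphisms in $\E\B$ are exactly the composites of $\E$-maps and $\C$-maps between subgroups of $X$.

Let $P\leq X$ and $\phi\in\Hom_{\E\mH}(P,H)$. By Proposition~\ref{P:Frattini}(a), $\phi=(\alpha|_P)\psi$ with $\alpha\in\Hom_\mH(PT,H)$ and an $\E$-map $\psi$. The same proposition for the pair $\C\unlhd\mH$ gives $\alpha=(\beta|_{PT})\chi$, where $\beta$ is an $\mH$-morphism defined on $PTC=X$ and $\chi$ is a $\C$-map. As $T$ and $C$ are strongly closed in $\mH$, we have $\beta\in\Aut_\mH(X)$. Thus
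\[\phi=(\beta|_P)\chi\psi,\quad\mbox{where $\chi\psi$ is a morphism in }\E\B.\]
So $X$ is strongly closed in $\E\mH$, and (N2) holds. By Lemma~\ref{L:Maps}(a), conjugation by $\beta$ preserves $\E$-maps and $\C$-maps. Taking $P=X$, we obtain (N1).

The group $\Aut_{\E\B}(X)$ is generated by $\E$-maps and $\C$-maps with domain $X$. By Lemma~\ref{L:Maps}(e), each of these extends to an element of $\Aut_{\E\mH}(XC_H(X))$ which acts trivially on $C_H(X)/Z(X)$. This gives (N3).
\end{proof}

As a special case, we recover the product of two normal subsystems from \cite[Theorem~C]{CH}.

\begin{cor}\label{C:TwoNormal}
Let $\C_1$ and $\C_2$ be normal subsystems of a saturated fusion system $\mH$ over $C_1$ and $C_2$, and set $X:=C_1C_2$. Then $\C_1\C_2:=\langle\C_1X,\C_2X\rangle$ is normal in $\mH$, and $\C_i\unlhd\C_1\C_2$ for $i=1,2$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{P:Normal} and Theorem~\ref{T:Product}(a) with $(\mH,\C_i)$ in place of $(\F,\E)$.
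\end{proof}

\begin{lemma}\label{L:Normalizers}
Let $\C\unlhd\mH$ be saturated subsystems of $\F$ over $C$ and $H$, where $T\leq C$. Then $N_\C(T)\unlhd N_\mH(T)$.
\end{lemma}

\begin{proof}
The two normalizers are saturated systems over $C$ and $H$. They have the same morphisms as $\C$ and $\mH$ between overgroups of $T$. This gives (N1) and (N3). For (N2), extend a given morphism from $P\leq C$ to $PT$, and factorize it in $\mH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Product}(c),(d)]
\textbf{(c)} By Lemma~\ref{L:Normalizers}, $N_\E(T)\unlhd N_\F(T)$, so the right hand side is defined. The subgroup $T$ is normal in both sides, for the right hand side by Corollary~\ref{C:Inherit}. So it suffices to compare morphisms defined on subgroups $X\geq T$. For these subgroups,
\[\Ac_{\F,\E}(X)=\Ac_{N_\F(T),N_\E(T)}(X).\]
By Proposition~\ref{P:Frattini}(a) and Lemma~\ref{L:Maps}(d), the morphisms on either side are therefore the maps $\alpha\psi$ with $\alpha\in\Hom_\D(X,R)$ and $\psi\in\Aut_T(X\alpha)\Ac(X\alpha)$.

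\smallskip

\textbf{(d)} Apply Proposition~\ref{P:Normal} with $\mH=\D$. Here $X=C$, and $\B=\C$ by Lemma~\ref{L:Maps}(b),(c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Correspondence}]
If $\G$ is saturated and $\E\unlhd\G$, then $N_\E(T)\unlhd N_\G(T)$ by Lemma~\ref{L:Normalizers}. By Theorem~\ref{T:Product}(b) and Proposition~\ref{P:Frattini}(a), we have $\G=\E\G=\E N_\G(T)$.

Conversely, let $\D\subseteq N_\F(T)$ be saturated with $N_\E(T)\unlhd\D$. Then $\D=N_\D(T)$ by Corollary~\ref{C:Inherit}. So Theorem~\ref{T:Product}(c), together with Theorem~\ref{T:Product}(b) applied in $N_\F(T)$, gives $N_{\E\D}(T)=N_\E(T)\D=\D$.

Both maps clearly preserve inclusion. They preserve normality and subnormality by Lemma~\ref{L:Normalizers} and Theorem~\ref{T:Product}(d).
\end{proof}

\section{The proof of Theorem~\ref{T:General}}

\subsection{Two lemmas}

The first lemma is due to Aschbacher \cite[7.4]{Asc11}. We include a proof using $\E$-maps.

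\begin{lemma}\label{L:Transitive}
Let $\C\unlhd\B\unlhd\mH$ be saturated fusion systems over $C\leq B\leq H$. If $\C^\gamma=\C$ for all $\gamma\in\Aut_\mH(B)$, then $\C\unlhd\mH$.
\end{lemma}

\begin{proof}
Every $\mH$-morphism defined on a subgroup of $C$ is the composite of a morphism in $\C$ with restrictions of an element of $\Aut_\B(C)$ and an element of $\Aut_\mH(B)$. So $C$ is strongly closed in $\mH$, and (N1) and (N2) hold.

It suffices to check (N3) for a $p'$-element $\alpha\in\Aut_\C(C)$. Set $X:=CC_H(C)$ and $U:=X\cap B=CC_B(C)$. As $\C\unlhd\B$, the map $\alpha$ extends to $\alpha_1\in\Aut_\B(U)$ with $[U,\alpha_1]\leq C$. The subgroup $U$ is normal in $H$, so it is fully automized and receptive in $\B H$. Set $\Gamma:=\Aut_{\B H}(U)$. For $z\in C_H(C)$ we have
\[[c_z|_U,\alpha_1]\in C_\Gamma(C)\cap C_\Gamma(U/C)\leq O_p(\Gamma)\leq\Aut_H(U).\]
Hence $X\leq N_{\alpha_1}$, and $\alpha_1$ extends to a morphism in $\B H$ defined on $X$. This morphism normalizes $C$ and thus $X$. Let $\alpha_2$ be its $p'$-part. Then $\alpha_2$ extends $\alpha$, and $[U,\alpha_2]\leq C$. By Lemma~\ref{L:Maps}(c), $\alpha_2$ is a $\B$-map, so $[X,\alpha_2]\leq X\cap B=U$. Coprime action yields $[X,\alpha_2]\leq C$. Thus $[C_H(C),\alpha_2]\leq Z(C)$.
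\end{proof}

\begin{lemma}\label{L:Images}
Let $\mH$ be a saturated subsystem of $\F$ over $H$, where $T$ need not be contained in $H$. Let $\C\unlhd\mH$ be a subsystem over $C$.
\begin{itemize}
\item[(a)] If $T\cap H\leq P\leq H$, then every morphism in $\ov{\mH}$ with domain $\ov{P}$ is induced by a morphism in $\mH$ with domain $P$.
\item[(b)] Every morphism $\gamma$ in $\ov{\mH}$ with domain $\ov{C}$ normalizes $\ov{C}$, and $\ov{\C}^{\,\gamma}=\ov{\C}$.
\item[(c)] If $C\leq Y\leq H$ and $\ov{Y}=\ov{C}$, then $\ov{(\C Y)_\mH}=\ov{\C}$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} By Lemma~\ref{L:Generation} with $T_0=T\cap H$, the system $\ov{\mH}$ is generated by maps induced by morphisms between overgroups of $T\cap H$. Restrictions and composites of such maps are again of this kind.

\smallskip

\textbf{(b)} By (a), $\gamma$ is induced by a morphism defined on $C(T\cap H)$. This morphism restricts to an element of $\Aut_\mH(C)$, so (N1) gives the claim.

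\smallskip

\textbf{(c)} Set $T_0:=T\cap Y$, so that $Y=T_0C$. By (a), applied to $\C Y$, it suffices to consider morphisms $\phi$ in $\C Y$ defined on a subgroup $P\geq T_0$. Then $P=T_0(P\cap C)$. By Lemma~\ref{L:Maps}(c), $\phi=c_uc_x\chi$ with $u\in T_0$, $x\in C$ and a $\C$-map $\chi$. As $u\in P$ normalizes $P\cap C$, the map $c_x\chi$ is defined on $P\cap C$. There it is a morphism in $\C$ by Lemma~\ref{L:Maps}(b), and it induces $\ov{\phi}$. The reverse inclusion is clear.
\end{proof}

\subsection{Existence of products}

\begin{proof}[Proof of Theorem~\ref{T:General}]
\textbf{(a)} Any product can be taken for $\mH$. Conversely, given $\mH$, the subsystem $\E\mH$ is a product of $\E$ and $\D$ by Theorem~\ref{T:Product}(a).

\smallskip

\textbf{(b)} Let $\D_i$ be a subsystem over $R_i$. By downward induction, starting with $\mH_n:=\mH$, we construct saturated subsystems $\mH_i$ over $TR_i$ such that
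\[\D_i\subn\mH_i,\qquad\ov{\mH_i}=\ov{\D_i}\qquad\mbox{and, if $i<n$,}\qquad\E\mH_i\unlhd\E\mH_{i+1}.\]
By Theorem~\ref{T:Product}(a), the subsystems $\G_i:=\E\mH_i$ are then as required.

Suppose $\mH_{i+1}$ is given. Let $\mathfrak{K}$ be the set of subsystems $\K$ with
\[\D_i\subn\K\subn\mH_{i+1}\qquad\mbox{and}\qquad\ov{\K}=\ov{\D_i}.\]
Note that $\D_i\in\mathfrak{K}$. Choose $\K\in\mathfrak{K}$ maximal with respect to inclusion. We claim that
\begin{equation}\label{E:KNormal}
\K\unlhd\mH_{i+1}.
\end{equation}
Otherwise, a shortest series $\K=\K_0\unlhd\K_1\unlhd\cdots\unlhd\K_m=\mH_{i+1}$ has length $m\geq2$. Let $\K_j$ be a subsystem over $K_j$, and let $\alpha\in\Aut_{\K_2}(K_1)$. Then $\K^\alpha\unlhd\K_1$. Moreover, $\alpha|_{K_0}$ induces a morphism in $\ov{\mH_{i+1}}=\ov{\D_{i+1}}$ with domain $\ov{K_0}=\ov{R_i}$. So Lemma~\ref{L:Images}(b), applied to $\D_i\unlhd\D_{i+1}$, gives $\ov{\K^\alpha}=\ov{\D_i}$.

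Form the product $\K\K^\alpha$ in $\K_1$ as in Corollary~\ref{C:TwoNormal}. It is generated by $\K X$ and $\K^\alpha X$, where $X:=K_0(K_0\alpha)$ satisfies $\ov{X}=\ov{R_i}$. By Lemma~\ref{L:Images}(c), its image is $\ov{\D_i}$. As $\K\unlhd\K\K^\alpha\unlhd\K_1$, it follows that $\K\K^\alpha\in\mathfrak{K}$. The maximality of $\K$ yields $\K^\alpha\subseteq\K$, and so $\K^\alpha=\K$. Now Lemma~\ref{L:Transitive} shows that $\K\unlhd\K_2$, contradicting the minimality of $m$. This proves \eqref{E:KNormal}.

Since $\K$ is a subsystem over a subgroup $K$ with $TK=TR_i$, we can set
\[\mH_i:=(\K(TR_i))_{\mH_{i+1}}.\]
Then $\D_i\subn\K\unlhd\mH_i$. We have $\ov{\mH_i}=\ov{\D_i}$ by Lemma~\ref{L:Images}(c), and $\E\mH_i\unlhd\E\mH_{i+1}$ by Proposition~\ref{P:Normal}.

\smallskip

\textbf{(c)} Apply Lemma~\ref{L:Theta} to the saturated system $\F$ and the subgroup $R$, so that $X=TR$. This gives an epimorphism $\theta\colon B\to\Aut_\F(R)/A$. Let $B_0$ be the preimage of $\Aut_\D(R)A/A$. As $\Inn(X)\theta=\Inn(R)A/A$, the normal subgroup $B_1:=\Inn(X)\ker(\theta)$ of $B_0$ has index prime to $p$. The Frattini argument and the Schur--Zassenhaus theorem provide a $p'$-subgroup $K\leq B_0$ with $B_0=B_1K$.

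Now $\mH:=\F_X(X\rtimes K)$ is a saturated subsystem of $\F$, and $\Aut_\mH(X)\theta=\Aut_\D(R)A/A$. Hence $\Aut_\D(R)\leq\Aut_{\E\mH}(R)$, and the groups $\Aut_\mH(X)$ and $\Aut_\D(R)$ induce the same automorphisms of $\ov{R}$. These two groups generate $\mH$ and $\D$ respectively. So $\E\mH$ is a product of $\E$ and $\D$ by Theorem~\ref{T:Product}(a).
\end{proof}

\subsection{Subnormal subsystems of $N_\F(T)$}

Let $\D\subn N_\F(T)$ be a subsystem over $R$. The product constructed in \cite{Hen21} is the smallest subnormal subsystem $\G$ of $\F$ with
\begin{equation}\label{E:Henke}
\E\unlhd\G\qquad\mbox{and}\qquad\D\subn N_\G(T).
\end{equation}
To compare it with our construction, we use the join theorem \cite[Theorem~B]{Hen22}, which is needed nowhere else in this paper. It states that, given two subnormal subsystems over $S_1$ and $S_2$ of a saturated fusion system, there is a smallest saturated subsystem in which both are subnormal. This subsystem, their \emph{join}, is a subnormal subsystem over $\langle S_1,S_2\rangle$.

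\begin{cor}\label{C:Henke}
Let $\J$ be the join of $N_\E(T)$ and $\D$ in $N_\F(T)$. Then $\E\J$ is the smallest saturated subsystem $\G$ of $\F$ satisfying \eqref{E:Henke}. It is subnormal in $\F$, and so equals the subsystem constructed in \cite{Hen21}. Moreover, it is a product of $\E$ and $\D$.
\end{cor}

\begin{proof}
Set $\E_0:=N_\E(T)\unlhd N_\F(T)$. Applying Lemma~\ref{L:Transitive} repeatedly along a subnormal series from $\E_0$ to $\J$, we see that $\E_0\unlhd\J$. By Corollary~\ref{C:Correspondence}, we have $N_{\E\J}(T)=\J$ and $\E\J\subn\F$. So $\E\J$ satisfies \eqref{E:Henke}. If $\G$ is any saturated subsystem satisfying \eqref{E:Henke}, then $\J\subseteq N_\G(T)$, and hence $\E\J\subseteq\G$.

As $\J$ is a subsystem over $TR$, it remains to show that $\ov{\J}\subseteq\ov{\D}$. Consider the proof of Theorem~\ref{T:General}(b) for $\mH=N_\F(T)$. If $\E_0\unlhd\mH_{i+1}$, then by Corollary~\ref{C:TwoNormal} the product $\E_0\K=\langle\E_0(TR_i),\mH_i\rangle$ lies in $\mathfrak{K}$. By maximality it equals $\K$, and so $\E_0\unlhd\K=\mH_i$. By induction, $\E_0\unlhd\mH_0$. Therefore $\J\subseteq\mH_0$, and $\ov{\J}\subseteq\ov{\mH_0}=\ov{\D}$.
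\end{proof}

\section{The proof of Theorem~\ref{T:Example}}

The example uses that a simple group with abelian Sylow $p$-subgroups has the same fusion system as a Sylow normalizer, although there is no homomorphism from the former to the latter inducing this identification.

\begin{proof}[Proof of Theorem~\ref{T:Example}]
Let $L$ be the alternating group of degree $p+2$ if $p$ is odd, and of degree $5$ if $p=2$. Then $L$ is non-abelian simple, and $U\in\Syl_p(L)$ is elementary abelian of order $q$. Write $B:=N_L(U)=U\rtimes K$. The rule $x\cdot(uk):=(xu)^k$ defines an action of $B$ on the set $U$ by affine maps.

Let $V$ be the $\mathbb{F}_pB$-module of affine functions $U\to\mathbb{F}_p$, and let $V_0$ be the submodule of constant functions. Then $|V:V_0|=q$, the group $B$ centralizes $V_0$, and $U$ acts faithfully on $V$. Choose a finite faithful $\mathbb{F}_pL$-module $W$. Set
\[G:=(W\rtimes L)\times(V\rtimes B),\qquad S:=WU\times VU,\qquad\F:=\F_S(G),\]
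and let $T:=V$ and $\E:=\F_T(T)$. As $T\unlhd G$, we have $\E\unlhd\F=N_\F(T)$.

Consider $G_0:=(W\rtimes L)\times V_0$ with its Sylow $p$-subgroup $S_0:=WU\times V_0$. As $U$ centralizes $V_0$, the map
\[\iota\colon S_0\to S,\qquad(wu,v)\mapsto(wu,vu)\qquad(w\in W,\ u\in U,\ v\in V_0)\]
is an injective homomorphism. Set $R:=S_0\iota$, and let $\D$ be the saturated fusion system over $R$ obtained by transporting $\F_{S_0}(G_0)$ along $\iota$. Then $T\cap R=V_0$. The subgroup $W\times V_0$ is normal, centric and radical in $\D$, so it equals $O_p(\D)$. Thus both indices in the assertion are equal to $q$. We show next that
\begin{equation}\label{E:DinF}
\D\subseteq\F.
\end{equation}
Let $P\leq S_0$ and $g\in W\rtimes L$ with $P^g\leq S_0$. Let $U_P\leq U$ and $l\in L$ be the images of $P$ and $g$ in $L$. Then $U_P^l\leq U$. As $U$ is abelian, Burnside's fusion theorem gives $b\in B$ with $u^b=u^l$ for all $u\in U_P$. For $x=(wu,v)\in P$ we obtain
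\[(x\iota)^{(g,b)}=((wu)^g,vu^l)=(x^g)\iota.\]
As $V_0$ is central in $G_0$, this proves \eqref{E:DinF}.

\smallskip

Suppose now that $\G$ is a saturated subsystem of $\F$ over $TR$ containing $\D$. Set $Q:=W\times V$. Then $Q\unlhd G$ and $Q\leq TR$, so $Q\unlhd\G$ by Corollary~\ref{C:Inherit}. We have $\Aut_\F(Q)=L\times B^*$, where $B^*:=B/C_B(V)$ has a normal Sylow $p$-subgroup $U^*\cong U$. By the Sylow axiom, the diagonal subgroup
\[\Delta:=\Aut_{TR}(Q)=\{(u,u^*)\colon u\in U\}\]
is a Sylow $p$-subgroup of $\Gamma:=\Aut_\G(Q)$. Every element of $\Aut_\D(W)=L$ extends to an element of $\Gamma$, so $\Gamma$ projects onto $L$.

Set $\Gamma_1:=O^{p'}(\Gamma)$, so that $\Delta\leq\Gamma_1\leq L\times U^*$. As $L$ is simple, $\Gamma_1$ projects onto $L$. The kernel $\Gamma_1\cap U^*$ of this projection is a normal $p$-subgroup of $\Gamma_1$, and so lies in $\Delta\cap U^*=1$. Hence $\Gamma_1\cong L$ is non-abelian simple. But $\Gamma_1$ also projects onto the non-trivial $p$-group $U^*$, which is a contradiction.
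\end{proof}

\begin{remark}\label{R:NoSmallest}
If $T\not\leq R$, there may be no smallest product, even if $\D\unlhd\F$. Let $G=(T\rtimes C)\times(R\rtimes C)$ be the direct product of two copies of $\operatorname{AGL}_1(p^2)$, where $C$ is cyclic of order $p^2-1$. Set $S:=T\times R$, $\F:=\F_S(G)$, $\E:=\F_T(T)$ and $\D:=\F_R(R\rtimes C)$. Let $C_1:=1\times C$, and let $C_2$ be the diagonal subgroup of $C\times C$. Both $\F_S(SC_1)$ and $\F_S(SC_2)$ are products of $\E$ and $\D$. As $S$ is abelian and $C_1\cap C_2=1$, the only saturated subsystem over $S$ contained in both is $\F_S(S)$, which does not contain $\D$.
\end{remark}

\end{document}
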